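\documentclass[twocolumn,prl,amsmath,amssymb,aps]{revtex4-1}
\usepackage{tikz}
\providecommand{\ang}[1]{\langle#1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Universal phase diagram for the Kuramoto--van Hemmen model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the phase diagram of the noiseless Kuramoto model with van Hemmen interactions for every even unimodal frequency density and every symmetric disorder distribution of finite variance. Up to symmetry, there is exactly one linearly stable steady state at each parameter value. For binary disorder the phase boundaries, in units of Kuramoto's threshold, do not depend on the frequency density. The proof rests on an exact stability criterion for all symmetric couplings of finite rank. Isolated stable states cannot coexist if the coupling has at most two positive eigenvalues, and this bound is sharp. The volcano model, which has $p$ positive eigenvalues, has at least of order $5^p/p$ stable states at strong coupling.
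\end{abstract}

\maketitle

Kuramoto found the synchronized state of his model by a self-consistency argument like the one used for a mean-field magnet~\cite{kuramoto}. Deciding whether that state is stable took much longer. For uniform coupling and even unimodal frequencies, Mirollo and Strogatz~\cite{ms} ruled out growing modes, and Dietert, Fernandez, and G\'erard-Varet~\cite{dfg} later proved nonlinear stability under regularity assumptions.

Much less is known when attraction and repulsion compete. How many stable states does such a population have, and can it have enough to resemble a glass~\cite{daido}? Bonilla et al.~\cite{bonilla} studied the couplings of van Hemmen~\cite{vh} and found four phases. Kloumann, Lizarraga, and Strogatz~\cite{kls} obtained the phase boundaries for Lorentzian frequencies and binary disorder, using the Ott--Antonsen reduction~\cite{oa}. They checked the stability of the mixed phase numerically and did not exclude further stable states. Ottino-L\"offler and Strogatz~\cite{volcano} introduced a higher-rank relative, the volcano model, and analyzed its incoherent state. For general unimodal frequencies, Uezu et al.~\cite{uezu} showed that the self-consistency equations of low-rank networks parallel those of XY magnets. They left open whether stability carries over as well.

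Here we prove that the self-consistency equation does decide stability, for any symmetric coupling of finite rank. (Conditions of this kind were proposed empirically for a different model in Ref.~\cite{iatsenko}.) We use this criterion to find all the stable states of the van Hemmen model, to explain why it has only one, and to show that the volcano model has exponentially many.

We study the limit $N\to\infty$ of
\begin{equation}
\dot\theta_i=\omega_i+\frac1N\sum_{j=1}^N K(x_i,x_j)\sin(\theta_j-\theta_i).
\label{model}
\end{equation}
The frequency density $g$ is continuous, even, and nonincreasing on $[0,\infty)$, with $g(\omega)<g(0)$ for $\omega\ne0$. The labels $x_i$ are independent, identically distributed, and independent of the frequencies. Brackets $\ang{\cdot}$ denote the average over $x$, and identities in $x$ are meant almost surely. The coupling is
\begin{equation}
K(x,x')=\sum_{m=1}^d\kappa_m f_m(x)f_m(x'),
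\label{kernel}
\end{equation}
with real orthonormal $f_m$ and real nonzero $\kappa_m$, of which $p$ are positive. We also write $K$ for the operator $Kz=\sum_m\kappa_mf_m\ang{f_mz}$. In the van Hemmen model $x=(\xi,\eta)$ and
\begin{equation}
K=K_0+K_1(\xi\eta'+\xi'\eta)=K_0+K_1(uu'-vv'),
\label{vH}
\end{equation}
where $u=(\xi+\eta)/\sqrt2$ and $v=(\xi-\eta)/\sqrt2$. So $p\le2$.

Let $z(x)$ be the mean of $e^{i\theta}$ over the oscillators with label $x$. They move according to $\dot\theta=\omega+\im(he^{-i\theta})$ in the local field $h=Kz$. A \emph{steady state} is a density that is stationary in some uniformly rotating frame. As usual~\cite{ms}, we take its locked oscillators to sit at their attracting phases. We call it \emph{stable} if the linearized dynamics has no growing mode, and \emph{strictly stable} if it also has no neutral mode other than rigid rotation. Modes are defined by the characteristic matrix \eqref{M} below.

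The results involve Kuramoto's functions
\begin{equation}
\chi(H)=\int_{-\pi/2}^{\pi/2}\!\cos^2\!\theta\;g(H\sin\theta)\,d\theta,\quad R=H\chi,
\label{chi}
\end{equation}
and his threshold $K_c=1/\chi(0)=2/[\pi g(0)]$.

\emph{Result A.} Let $\xi,\eta$ be independent with a common symmetric distribution of unit variance, and let $K_0,K_1>0$. Up to rotation and reflection of all phases, the model \eqref{vH} has exactly one stable steady state. Its field is $h=a+ibu$ with $a,b\ge0$. For $K_1>K_c$, define $b_*$ and $K_*$ by
\begin{equation}
K_1\ang{u^2\chi(b_*|u|)}=1,\qquad K_*\ang{\chi(b_*|u|)}=1.
\label{Kstar}
\end{equation}
There are four phases. (1) \emph{Incoherence}, $a=b=0$, occurs for $K_0,K_1\le K_c$. (2) \emph{Partial locking}, $a>0=b$, occurs for $K_0>K_c$ and $K_0\ge K_1$. (3) \emph{Antiphase locking}, $a=0<b$, occurs for $K_1>K_c$ and $K_0\le K_*$. (4) The \emph{mixed state}, $a,b>0$, occurs for $K_1>K_c$ and $K_*<K_0<K_1$. The state is strictly stable off the phase boundaries, and $a,b$ are continuous across them. If $\xi,\eta=\pm1$, then for every $g$
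\begin{equation}
K_*=\frac{2K_cK_1}{K_c+K_1}.
\label{universal}
\end{equation}

Figure~\ref{fig} shows the binary case. The unit Lorentzian has $K_c=2$, which gives the diagram of Ref.~\cite{kls}.

\begin{figure}
\begin{tikzpicture}[scale=1.8,font=\footnotesize]
\draw[->] (0,0)--(3.1,0) node[below left]{$K_0/K_c$};
\draw[->] (0,0)--(0,3.1) node[below left]{$K_1/K_c$};
\draw[thick] (1,0) node[below]{1}--(1,1)--(0,1) node[left]{1};
\draw[thick] (1,1)--(3,3);
\draw[thick] plot[domain=1:3,variable=\y] ({2*\y/(1+\y)},{\y});
\node at (0.5,0.5){incoherent};
\node at (2.1,0.9){partially locked};
\node at (0.65,2.1){antiphase};
\node at (1.95,2.6){mixed};
\end{tikzpicture}
\caption{\label{fig}Exact phase boundaries for $\xi,\eta=\pm1$ and any even unimodal $g$. The curved boundary is Eq.~\eqref{universal}.}
\end{figure}

Result A follows from two facts about the general coupling \eqref{kernel}.

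\emph{Result B.} Every steady state is at rest in the original frame, and the steady states correspond to the solutions of
\begin{equation}
h=K[\chi(|h|)h].
\label{sc}
\end{equation}
No growing or neutral mode oscillates. The number of growing modes equals the number of eigenvalues greater than 1 of the Jacobian $L$ of the right side of \eqref{sc}. At least one steady state is stable.

\emph{Result C.} If $p\le2$, all stable states have the same amplitude profile $|h(x)|$. Either the stable state is unique up to rotation and reflection, or the stable states form a single torus on which two groups of oscillators rotate independently. For $p=3$, strictly stable states with different profiles can coexist.

Result C covers \eqref{vH} even when $\xi$ and $\eta$ are biased or correlated. At the opposite extreme is the volcano model~\cite{volcano},
\begin{equation}
K=J\sum_{\mu=1}^p(u_\mu u'_\mu-v_\mu v'_\mu),
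\label{volc}
\end{equation}
in which the $u_\mu$ and $v_\mu$ are independent fair signs.

\emph{Result D.} There is a constant $c>0$ such that, for every large $p$ and all sufficiently large $J$, the model \eqref{volc} has at least $c\,5^p/p$ strictly stable states, no two related by a rotation or reflection. For the unit Lorentzian, $J\ge C\sqrt p$ suffices, with $C$ independent of $p$.

We begin the derivation with the steady states. Since $R=\int_{-H}^H\sqrt{1-\omega^2/H^2}\,g\,d\omega$, the function $R$ increases from 0 to 1, with
\begin{equation}
R'(H)=\int_{-\pi/2}^{\pi/2}\sin^2\!\theta\;g(H\sin\theta)\,d\theta>0.
\label{Rprime}
\end{equation}
Moreover $\chi-R'=\int\cos2\theta\,[g(H\sin\theta)-g(H/\sqrt2)]\,d\theta$. For $H>0$ this integrand is nonnegative and not identically zero. Hence
\begin{equation}
0<R'(H)<\chi(H)\qquad(H>0),
\label{soft}
\end{equation}
and $\chi$ decreases strictly from $1/K_c$ to 0 (compare Ref.~\cite{uezu}).

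In any field $h(t)$, a phase density that starts as a Poisson kernel remains one. Its first moment $\alpha$ obeys~\cite{oa}
\begin{equation}
\dot\alpha=i\omega\alpha+\tfrac12(h-h^*\alpha^2).
\label{riccati}
\end{equation}
Point masses are included as the case $|\alpha|=1$. The steady density in a constant field with $|h|=H$ is of this form, with
\begin{equation}
\alpha_0=\frac{h}{s-i\omega},\qquad s=\sqrt{H^2-\omega^2}.
\end{equation}
We use the branch with $\re s>0$ for $\im\omega>0$. On the real axis, $s>0$ for locked oscillators. For drifting ones, $s=-i\sigma\operatorname{sgn}\omega$ with $\sigma=\sqrt{\omega^2-H^2}$. Note that $|\alpha_0|\le1$ and $h^*\alpha_0=s+i\omega$.

Suppose a steady state rotates at frequency $\Omega>0$. Then
\[
\im(h^*z)=\int_0^\infty[g(\Omega+\omega)-g(\Omega-\omega)]\im(s+i\omega)\,d\omega.
\]
The bracket is nonpositive, and it is negative near $\omega=\Omega$. The other factor is positive if $h\ne0$. But $\ang{h^*z}=\sum_m\kappa_m|\ang{f_mz}|^2$ is real, so $h$ vanishes identically and the state is incoherent. The same holds for $\Omega<0$. We may therefore set $\Omega=0$. Evenness of $g$ then gives $z=\chi(H)h$, which is \eqref{sc}.

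Next we linearize, following the approach used for uniform coupling~\cite{ms,dfg,ow}. Perturb the density arbitrarily and write the field as $h+w(t)$. To first order, the change in $z$ has two parts. One is a bounded term $\zeta(t)$, due to transport of the initial perturbation by the unperturbed flow. The other is the response of the steady density to $w$, which \eqref{riccati} gives exactly. Thus the perturbation need not lie on the Ott--Antonsen manifold.

At a given $x$, rotate so that $h=H$ and write $w=w_\parallel+iw_\perp$. Then
\[
\delta\dot\alpha=-s\,\delta\alpha+\tfrac12(1-\alpha_0^2)w_\parallel+\tfrac i2(1+\alpha_0^2)w_\perp.
\]
Reversing $\omega$ conjugates both $s$ and $\alpha_0$. After integration against $g$, therefore, $w_\parallel$ changes only $\re z$ and $w_\perp$ changes only $\im z$. The Laplace transforms of the two response functions are
\begin{equation}
S_{\parallel,\perp}(\lambda)=\int_{-\infty}^\infty\frac{1\mp\alpha_0^2}{2(\lambda+s)}\,g(\omega)\,d\omega.
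\label{S}
\end{equation}
They are analytic for $\re\lambda>0$ and bounded there by $1/\re\lambda$.

From now on we regard $w$ as a vector in the plane. Let $S(\lambda)$ be the $2\times2$ matrix with eigenvalues $S_\parallel$ along $h(x)$ and $S_\perp$ across it. The transformed field satisfies $\tilde w=K(S\tilde w+\tilde\zeta)$. Expanding $w=\sum_mf_mw_m$ gives $\sum_nM_{mn}\tilde w_n=\ang{f_m\tilde\zeta}$, where
\begin{equation}
M_{mn}(\lambda)=\kappa_m^{-1}\delta_{mn}I-\ang{f_mf_nS(\lambda)}.
\label{M}
\end{equation}
The modes of growth rate $\lambda$ are the null vectors of this $2d\times2d$ matrix.

The main step is to determine the sign of $\im S$. Let $S_\bullet$ denote either response function. We claim that for every $H\ge0$ and $\Lambda>0$ there is a $\gamma_\Lambda(H)>0$ with
\begin{equation}
-\frac{\im S_\bullet(\lambda)}{\im\lambda}\ge\gamma_\Lambda(H)
\label{lag}
\end{equation}
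for all nonreal $\lambda$ with $\re\lambda>0$ and $|\lambda|<\Lambda$. Physically, the population always lags behind a periodic drive.

To prove this, combine $\omega$ and $-\omega$ in \eqref{S}:
\begin{equation}
S_\bullet(\lambda)=2\int_0^\infty c_\bullet(\omega)\,\varphi(\omega,\lambda)\,g(\omega)\,d\omega.
\label{fold}
\end{equation}
For $\omega<H$ we have $\varphi=1/(\lambda+s)$ and $c_\parallel=\omega^2/H^2$. For $\omega>H$ we have $\varphi=\lambda/(\lambda^2+\sigma^2)$ and $c_\parallel=\omega/(\omega+\sigma)$. In both ranges $c_\perp=1-c_\parallel$, so both weights are positive almost everywhere. Direct calculation gives $\im\varphi=-Q\im\lambda$, where
\[
Q=\begin{cases}|\lambda+s|^{-2},&\omega<H,\\
(|\lambda|^2-\sigma^2)\,|\lambda^2+\sigma^2|^{-2},&\omega>H.\end{cases}
\]
So $Q$ changes sign once, from positive to negative, at $\omega_*=\sqrt{H^2+|\lambda|^2}$.

Now replace $g$ by 1 in \eqref{S}. The integrand is analytic in the upper half of the $\omega$ plane, continuous down to the axis, and asymptotic to $i/(2\omega)$ at infinity. Closing the contour with a large semicircle gives the sum rule
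\[
2\int_0^\infty c_\bullet\varphi\,d\omega=\frac\pi2
\]
for every $\lambda$ with $\re\lambda>0$. For nonreal $\lambda$, its imaginary part says that $\int_0^\infty c_\bullet Q\,d\omega=0$. We may therefore subtract a constant from $g$:
\begin{equation}
-\frac{\im S_\bullet}{\im\lambda}=2\int_0^\infty c_\bullet Q\,[g(\omega)-g(\omega_*)]\,d\omega.
\label{cross}
\end{equation}
By unimodality the integrand is nonnegative. If \eqref{lag} failed, the integral would tend to zero along a convergent sequence of $\lambda$, whose limit might lie on the imaginary axis. By Fatou's lemma the limiting integrand would vanish almost everywhere. Since the limit of $c_\bullet Q$ is nonzero almost everywhere, $g$ would be constant, which is impossible. This proves \eqref{lag}.

We also need the limit of \eqref{fold} as $\lambda\downarrow0$. For $H>0$ the drifting part tends to zero by dominated convergence, since $\varphi\le1/(2\sigma)$. In the locked part, put $\omega=H\sin\theta$ to get
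\begin{equation}
S_\parallel(0)=R'(H),\qquad S_\perp(0)=\chi(H).
\label{static}
\end{equation}
This also holds for $H=0$, where both limits are $\pi g(0)/2$. Thus $S(0)$ is the derivative of $h\mapsto\chi(|h|)h$, and $L=KS(0)$. Letting $\im\lambda\to0$ in \eqref{lag} shows that $S_\bullet$ decreases along the positive axis. Hence $M(\lambda)\to M(0)$ as $\lambda\downarrow0$, by monotone convergence.

Result B now follows. For $y\in\mathbb C^{2d}$ and $w=\sum_mf_my_m$, Eq.~\eqref{lag} gives
\begin{equation}
\frac{\im\,y^\dagger M(\lambda)y}{\im\lambda}\ge\ang{\gamma_\Lambda(H)|w|^2}\ge c_\Lambda|y|^2,
\label{Mpos}
\end{equation}
with $c_\Lambda>0$ because the $f_m$ are linearly independent. Hence $\|M^{-1}\|\le1/(c_\Lambda|\im\lambda|)$. So all growing modes have real $\lambda$, and $M^{-1}$ stays bounded as $\lambda$ approaches any nonzero point of the imaginary axis. The only neutral modes are the null vectors of $M(0)$, that is, the solutions of $Lw=w$.

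For real $\lambda\in(0,\Lambda)$ the matrix $M$ is real and symmetric, and \eqref{Mpos} gives $M'\ge c_\Lambda$. Its eigenvalues therefore increase strictly and have only simple zeros. As $\lambda\to\infty$ they tend to the $\kappa_m^{-1}$, each taken twice. If $M(0)$ has $n_-$ negative eigenvalues, the number of growing modes is thus
\begin{equation}
n_--2(d-p).
\label{count}
\end{equation}
Apply the same count to $\kappa_m^{-1}\delta_{mn}I-t\ang{f_mf_nS(0)}$ as $t$ decreases from 1 to 0. This path is also strictly increasing and has the same endpoints. Its null vectors are the eigenvectors of $L$ with eigenvalue $1/t$. So \eqref{count} also counts the eigenvalues of $L$ above 1.

To produce a stable state, write $h=\sum_mf_mh_m$ and define
\begin{equation}
F=\sum_m\frac{|h_m|^2}{2\kappa_m}-\Big\langle\int_0^{|h|}R(H)\,dH\Big\rangle.
\label{F}
\end{equation}
This is a $C^2$ function. Its critical points are the solutions of \eqref{sc}, and its Hessian is $M(0)$. Split $h=h_++h_-$ according to the sign of $\kappa_m$. Since $F$ is uniformly concave in $h_-$, the function $G(h_+)=\max_{h_-}F$ is $C^2$. Since $R\le1$, we have $G\ge F(h_+,0)\to\infty$ as $h_+\to\infty$, so $G$ has a minimum. The Hessian of $G$ there is nonnegative, and it is the Schur complement of the negative definite $h_-$ block of $M(0)$. Hence $n_-=2(d-p)$ and the state is stable. This completes Result B.

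For Result C, fix a steady state, abbreviate $\chi=\chi(|h(x)|)$, and consider the symmetric operator $T=\chi^{1/2}K\chi^{1/2}$ on real functions. It has at most $p$ positive eigenvalues, and its nonzero eigenvalues are those of $K\chi$. Let $V$ be the space of real solutions of $K\chi e=e$. By \eqref{sc}, it contains $\re h$ and $\im h$.

We show that for $p\le2$ the state is stable iff $T\le1$, that is, iff
\begin{equation}
\ang{y\,Ky}\le\ang{y^2/\chi}\quad\text{for all real }y.
\label{cert}
\end{equation}
The argument adapts the optimality certificates of low-rank semidefinite programming~\cite{bm}, which Ling et al.~\cite{lxb} applied to identical oscillators.

First assume \eqref{cert}, with any $p$. Suppose $Lw=\tau w$ with $w\ne0$ and $\tau\ge1$, and put $y=S(0)w$. Applying \eqref{cert} to both components of $y$, and then \eqref{static} and \eqref{soft}, we find
\begin{align*}
\tau\ang{y\cdot w}&=\ang{y\cdot Ky}\le\ang{(R'^2/\chi)\,w_\parallel^2+\chi w_\perp^2}\\
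&\le\ang{R'w_\parallel^2+\chi w_\perp^2}=\ang{y\cdot w}.
\end{align*}
So $\tau=1$ and the state is stable. Equality also forces $w_\parallel=0$ wherever $h\ne0$. Every neutral mode therefore satisfies
\begin{equation}
h\cdot w=0,\qquad \re w,\ \im w\in V.
\label{neutral}
\end{equation}
In particular, the state is strictly stable if $V=0$, or if $\dim V=1$ and $h\ne0$.

Conversely, let $p\le2$. If $\re h$ and $\im h$ are linearly independent, they account for both positive eigenvalues of $T$, and $T\le1$ automatically. Otherwise we can rotate so that $h$ is real. Then $L$ acts on imaginary perturbations as $K\chi$, and stability forces $T\le1$ by Result B.

One consequence will be used several times:

\emph{Criterion.} If $p=2$ and $h=e_1+ie_2$ is a steady state for which $e_1^2$, $e_1e_2$, $e_2^2$ are linearly independent, then it is strictly stable.

Indeed, $T\le1$ and $V$ is spanned by $e_1,e_2$. For $w=c_1e_1+c_2e_2$ with complex $c_j$, the condition $h\cdot w=0$ reads
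\[
(\re c_1)e_1^2+(\re c_2+\im c_1)e_1e_2+(\im c_2)e_2^2=0.
\]
All three coefficients vanish, so $w$ is a real multiple of the rotation $ih$.

Now let $h$ and $\hat h$ be two stable states, with $z=\chi h$ and $\hat z=\hat\chi\hat h$. Since $Kz=z/\chi$, condition \eqref{cert} for $\hat h$ gives
\[
\ang{|z|^2/\chi}=\ang{z\cdot Kz}\le\ang{|z|^2/\hat\chi}.
\]
These averages are finite, because $|z|\le1$ and $1/\chi(H)=O(1+H)$. Adding the same inequality with the states exchanged gives
\[
\big\langle(1/\chi-1/\hat\chi)(|z|^2-|\hat z|^2)\big\rangle\le0.
\]
Both $1/\chi$ and $|z|=R$ increase strictly with $H$. Hence $|h|=|\hat h|$, and the two states share the same space $V$.

If $\dim V\le1$, this fixes $h$ up to rotation. If $V$ has a basis $e_1,e_2$, write $h=c_1e_1+c_2e_2$, so that
\[
|h|^2=|c_1|^2e_1^2+2(c_1\cdot c_2)e_1e_2+|c_2|^2e_2^2.
\]
When the three products are independent, $|h|$ fixes the Gram matrix of $c_1,c_2$, and hence fixes $h$ up to rotation and reflection. Otherwise some nonzero quadratic form in $e_1,e_2$ vanishes. It cannot be semidefinite, as $e_1,e_2$ are independent. It therefore factors into two independent linear forms, and we can choose the basis so that $e_1e_2=0$. Then $|c_1|$ and $|c_2|$ are fixed, while any choice of their phases satisfies \eqref{sc} and \eqref{cert}. This gives a torus, or a circle or point if coefficients vanish. The continuous family of the two-pattern Hopfield network~\cite{uezu} is an example of the torus.

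We return to the van Hemmen model and prove Result A. The distribution of $(u,v)$ is invariant under a change of sign of either variable. So $1,u,v$ are orthonormal eigenfunctions of $K$. For a field $h=a+ibu$ they are also eigenfunctions of $K\chi$, with eigenvalues
\[
\tau_0=K_0\ang\chi,\qquad\tau_1=K_1\ang{u^2\chi},\qquad-K_1\ang{v^2\chi},
\]
where $\chi=\chi(\sqrt{a^2+b^2u^2})$. By \eqref{sc} and \eqref{cert}, this field is a stable steady state iff
\begin{equation}
\tau_0,\tau_1\le1,\qquad a(1-\tau_0)=b(1-\tau_1)=0.
\label{kkt}
\end{equation}
These are the first-order conditions for a minimum of $F(a+ibu)$ as a function of $(a^2,b^2)$ on the closed quadrant. The minimum exists, so \eqref{kkt} has a solution.

Since $\ang{u^4}=(\ang{\xi^4}+3)/2>1=\ang{u^2}^2$, the symmetric variable $u$ takes at least three values. Hence $1,u,u^2$ are independent. As $V$ lies in the span of $1$ and $u$, the torus cannot occur. Result C shows that $(a,b)$ is unique and that there are no other stable states. The pair $(a,b)$ is locally bounded in $(K_0,K_1)$ because $|z|\le1$, and \eqref{kkt} is preserved under limits. Uniqueness then implies continuity. It remains to identify the solution in each region.

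The incoherent state has $\tau_j=K_j/K_c$. It solves \eqref{kkt} iff $K_0,K_1\le K_c$.

The partially locked state requires $K_0\chi(a)=1$, which has a positive root iff $K_0>K_c$. Then $\tau_1=K_1/K_0$, so the remaining condition is $K_1\le K_0$.

The antiphase state requires $\tau_1=1$, which has a positive root $b=b_*$ iff $K_1>K_c$. Then $\tau_0=K_0/K_*$, so the remaining condition is $K_0\le K_*$. Since $\chi(b_*|u|)$ is a strictly decreasing function of the nonconstant variable $u^2$, we have $\ang{u^2\chi}<\ang\chi<\chi(0)$. Thus $K_c<K_*<K_1$. In the interior of each of these three regions, \eqref{neutral} gives strict stability.

What is left is the wedge $K_1>K_c$, $K_*<K_0<K_1$, where the solution must have $a,b>0$. This mixed state is strictly stable by the Criterion.

For binary disorder, $u^2$ equals 0 or 2 with equal probability. Then \eqref{Kstar} gives $1/K_*=(1/K_c+1/K_1)/2$, which is \eqref{universal}. This completes Result A. The binary mixed state is given by
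\begin{equation}
\chi(a)=\frac2{K_0}-\frac1{K_1},\qquad\chi\big(\sqrt{a^2+2b^2}\big)=\frac1{K_1}.
\end{equation}

For the unit Lorentzian, a residue in \eqref{S} gives $S_{\parallel,\perp}=\frac12(1\mp|z|^2)/(\lambda+\sqrt{1+H^2})$. The characteristic polynomial of the eight-dimensional system of Ref.~\cite{kls} is then proportional to $\det M(\lambda)\prod_x(\lambda+\sqrt{1+H(x)^2})^2$. So at the mixed state its seven nontrivial eigenvalues have negative real part throughout the wedge, as those authors found numerically.

We can also read off the glass order parameters $W_\xi=\ang{\xi z}$ and $W_\eta=\ang{\eta z}$. In the setting of Result A, $F$ is even and strictly concave in $h_-$, so $h_-=0$ at every critical point. Hence $W_\xi=W_\eta$ in every steady state, stable or not. This equality was conjectured in Ref.~\cite{bonilla} and verified for the four Lorentzian states in Ref.~\cite{kls}. In the stable state both equal $ib/(\sqrt2K_1)$, and $\ang z=a/K_0$.

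To finish Result C we need an example with $p=3$. Bistability has been reported for a ring model with three positive eigenvalues~\cite{ring}. It also appears as soon as we add to \eqref{vH} a second independent van Hemmen term of strength $K_1$. Take binary disorder and the unit Lorentzian, so that $\chi=1/(1+\sqrt{1+H^2})$. For $K_0>K_1>2$, the partially locked state is strictly stable by \eqref{cert} and \eqref{neutral}. Another steady state is $h=b(u_1+iu_2)/\sqrt2$, where
\[
\frac1{K_1}=\frac{\chi(b)+\chi(\sqrt2\,b)}2=\frac12-\frac{3b^2}{16}+O(b^4).
\]
By parity, $L$ does not mix the constant, $u$, and $v$ components of $w$. The $v$ block has negative eigenvalues. The $u$ block is covered by the Criterion, applied to the coupling $K_1(u_1u_1'+u_2u_2')$. The distribution of $h$ is invariant under quarter turns, so the constant block is $K_0$ times
\[
\frac{\ang{\chi+R'}}2=\frac12-\frac{b^2}4+O(b^4).
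\]
For small $b$ this is less than $1/K_1$. Both states are then strictly stable for $K_0$ slightly above $K_1$.

Last, we prove Result D. The states are planar versions of the odd mixture states of the Hopfield model, and we split their perturbations as Amit et al.~\cite{ags} did. Take an odd $n\ge3$ with $2n\le p$. Choose two disjoint sets of $n$ indices, and let $X$ and $Y$ be the sums of $\pm u_\mu$ over these sets. By symmetry we may take all signs positive and $X=u_1+\dots+u_n$. Set
\[
h=a(X+iY),\qquad r=\sqrt{X^2+Y^2},
\]
and let $\psi(X,Y)=XR(ar)/r$, which is $\re z$. Write $\E_{k,l}$ for the average in which $X$ and $Y$ are sums of $k$ and $l$ independent signs. Equation \eqref{sc} reduces to $a/J=\ang{u_1\psi}$, which can be written in two ways:
\begin{align}
\frac aJ&=\frac{\ang{rR(ar)}}{2n}\label{aJ}\\
&=\tfrac14\E_{n-2,n}[\psi(X+2,Y)-\psi(X-2,Y)].\nonumber
\end{align}
The second form comes from averaging over $u_1$ and $u_2$ first. The first form reads $1/J=\ang{r^2\chi(ar)}/(2n)$, so $J$ increases from $K_c$ to infinity with $a$.

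The entries of $S(0)$ are $S_{11}=\psi_X/a$, $S_{22}(X,Y)=S_{11}(Y,X)$, and an off-diagonal entry that is odd in $X$. The range of $K$ splits into the following invariant subspaces of $L$.

On the span of $X$ and $Y$, the operator $L$ is the same as for the coupling $J(XX'+YY')/n$. Since $X^2,XY,Y^2$ are independent for $n\ge3$, the Criterion shows that all eigenvalues there are below 1, apart from the rotation.

On an unused $u_\mu$, it acts as the matrix $J\E_{n,n}S(0)$, and on each $v_\mu$ as the negative of that matrix. On $u_1-u_2$ it acts as $J\ang{(1-u_1u_2)S(0)}=J\E_{n-2,n}S(0)$. The other differences within either index set behave in the same way, with $X$ and $Y$ exchanged for the second set.

So the state is strictly stable provided that
\begin{equation}
\Delta_{k,l}\equiv\E_{k,l}\psi_X-a/J<0
\label{Delta}
\end{equation}
for $(k,l)=(n-2,n)$, $(n,n)$, and $(n,n-2)$. Let $\delta_X^2$ and $\delta_Y^2$ be centered second differences with step 2, and put $D=\psi_X-\frac14[\psi(X+2,Y)-\psi(X-2,Y)]$. Then
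\begin{align}
\Delta_{n-2,n}&=\E_{n-2,n}D,\nonumber\\
\Delta_{n,n}-\Delta_{n-2,n}&=\tfrac14\E_{n-2,n}\delta_X^2\psi_X,\label{three}\\
\Delta_{n,n}-\Delta_{n,n-2}&=\tfrac14\E_{n,n-2}\delta_Y^2\psi_X.\nonumber
\end{align}

First let $a\to\infty$. Since $\omega g(\omega)$ is bounded and tends to zero at infinity, \eqref{Rprime} gives $HR'(H)\to0$. Hence $\psi\to X/r$ and $\psi_X\to Y^2/r^3$ at every pair of odd integers. The third derivatives of $X/r$ are $O(r^{-3})$. So the three functions averaged in \eqref{three} become $O(r^{-3})$, and are summable over the odd lattice.

Now let $n\to\infty$. By Stirling's formula, $n$ times the probability of a lattice point is uniformly bounded and tends to $2/\pi$. By dominated convergence, $n$ times each average in \eqref{three} tends to $2/\pi$ times the corresponding lattice sum. The sums of second differences telescope to zero.

To sum $D$, fix $Y$ and put $q(X)=Y^2/r^3$, whose Fourier transform has $\hat q(0)=2$. The difference term in $D$ telescopes to 1, so Poisson summation gives
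\[
\sum_{X\text{ odd}}D=\sum_{X\text{ odd}}q(X)-1=\sum_{j\ge1}(-1)^j\hat q(\pi j).
\]
Because $r^{-3}\propto\int_0^\infty t^{1/2}e^{-tr^2}dt$, the function $q$ is a positive mixture of centered Gaussians. So $\hat q$ is positive and strictly decreasing on the positive axis, and the alternating sum is negative for every $Y$. All three quantities $n\Delta_{k,l}$ therefore tend to the same negative number. Thus \eqref{Delta} holds for each large odd $n$, once $J$ is large enough.

For the Lorentzian, $\psi=X/(\epsilon+\sqrt{\epsilon^2+r^2})$ with $\epsilon=1/a$. This is homogeneous of degree zero in $(X,Y,\epsilon)$ and smooth away from the origin for $\epsilon\ge0$. The bounds $O(r^{-3})$ are then uniform in $a$, and the two limits can be taken jointly. So \eqref{Delta} holds whenever $n\ge n_0$ and $a\ge a_0$, for some constants $n_0,a_0$. H\"older's inequality gives $\ang r\ge\ang{|X|}\ge\sqrt{n/3}$. By \eqref{aJ}, the condition $a\ge a_0$ therefore holds once $J\ge2a_0\sqrt{3n}/R(a_0)$.

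There are $4^np!/[n!^2(p-2n)!]$ choices of index sets and signs. At most eight of the resulting fields are equivalent under rotation and reflection, since their coefficients lie in $\{0,\pm a,\pm ia\}$. Take $n$ to be an odd integer nearest $2p/5$. The number of choices is then $5^p$ times a trinomial probability with weights $(\frac25,\frac25,\frac15)$, evaluated within a bounded distance of its mean. That probability is of order $1/p$, which proves Result D.

So the lack of metastable states in the van Hemmen model does not depend on Lorentzian frequencies or on a low-dimensional reduction. It holds because the local field has two components, which suffice to accommodate two attractive eigenfunctions at once. With many attractive eigenfunctions, site disorder does produce one hallmark of a glass, a large multiplicity of stable states. As in the Hopfield model, our count is exponential in the rank rather than in $N$, and states with the same $n$ differ by permutations and sign changes of the patterns. For Lorentzian frequencies the reduced equations relax to them exponentially, consistent with Ref.~\cite{volcano}.

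Our results concern the linear stability of steady states in the noiseless continuum limit. They do not address basins of attraction or time-dependent attractors far from steady states. Unimodality cannot be dropped, since bimodal frequencies cause oscillatory instability and bistability even under uniform coupling~\cite{martens}. Within the unimodal class, an experimental test of Fig.~\ref{fig} would need only one measured parameter, the ordinary synchronization threshold $K_c$.

\end{document}
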